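# One place suffices: Morita rigidity of adelic crossed products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruce and Takeishi attached an extension of C\*-algebras to each place $v$ of a number field $K$, and showed that it detects whether $v$ is real, complex or finite. We show that the Morita class of its middle term $C_0(K_v)\rtimes K^*$ determines the field $K$ itself whenever $v$ is archimedean or unramified. We classify these algebras at all finite places and show that rigidity can fail at a ramified one. If $K_v=\mathbb Q_p$, the abstract group $\mathrm K_1(C_0(K_v^*)\rtimes K^*)$ already determines $K$ and $v$. This solves the problem of Bruce and Takeishi on Morita equivalence and KK-equivalence of adelic crossed products.

## 1. Introduction

For a number field $K$, put $\mathscr A_K=C_0(\mathbb A_K)\rtimes K^*$ and $\mathfrak A_K=C_0(\mathbb A_{K,f})\rtimes K^*$. Each place $v$ gives an extension of subquotients of $\mathscr A_K$:
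$$0\to I_K^v:=C_0(K_v^*)\rtimes K^*\to E_K^v:=C_0(K_v)\rtimes K^*\to C^*(K^*)\to0. \tag{1}$$

### Previous results

The main theorem of Bruce and Takeishi [BT2, Theorem 5.4] concerns the boundary map of (1), taken modulo roots of unity. It is bijective if $v$ is real, injective but not surjective if $v$ is complex, and not injective if $v$ is finite. They deduce that $\mathscr A_K\cong\mathscr A_L$ implies $K\cong L$.

That deduction uses [BT1, Theorem 1.1]: if corners of $\mathfrak A_K$ and $\mathfrak A_L$ by full multiplier projections are isomorphic, then $K\cong L$. Its proof uses all finite places at once and a theorem of Hoshi. It builds on the rigidity theorem of Kubota and Takeishi for Bost–Connes algebras [KT].

In [BT1, §1.2] it is left open whether a Morita equivalence between $\mathfrak A_K$ and $\mathfrak A_L$, or more generally an ordered KK-equivalence over the power set of primes, implies $K\cong L$. I know of no earlier solution, and of no earlier rigidity theorem for these algebras that uses only finitely many places.

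### New results

Throughout, $v$ and $w$ are places of number fields $K$ and $L$, and $\sim$ denotes Morita equivalence. We write $(K,v)\cong(L,w)$ if some field isomorphism carries $v$ to $w$. No hypothesis is placed on $(L,w)$.

**Theorem A.** *Suppose $K_v=\mathbb R$ or $K_v=\mathbb Q_p$. Then $I_K^v\sim I_L^w$ if and only if $(K,v)\cong(L,w)$. When $K_v=\mathbb Q_p$, this is also equivalent to $\mathrm K_1(I_K^v)\cong \mathrm K_1(I_L^w)$ as abstract groups.*

**Theorem B.** *Suppose $E_K^v\sim E_L^w$.*

1. *If $v$ is real, or finite and unramified over $\mathbb Q$, then $(K,v)\cong(L,w)$.*
2. *If $v$ is complex, then $w$ is complex and $K\cong L$. Embed $K$ in $\mathbb C$ by $v$, and let $\overline K$ be its complex conjugate. If $[K\overline K:K]\ne2$, then $(K,v)\cong(L,w)$.*

**Theorem C.** *For finite $v$, the following are equivalent.*

1. *$E_K^v\sim E_L^w$.*
2. *$E_K^v\cong E_L^w$.*
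3. *The actions $K^*\curvearrowright K_v$ and $L^*\curvearrowright L_w$ are conjugate.*
4. *$K$ and $L$ are extensions of a number field $F$ with a place $v_0$, the only places above $v_0$ are $v$ and $w$ respectively, and $\mathbb Z[\operatorname{Hom}_F(K,\overline{\mathbb Q})]\cong\mathbb Z[\operatorname{Hom}_F(L,\overline{\mathbb Q})]$ as $\operatorname{Gal}(\overline{\mathbb Q}/F)$-modules.*

*There are non-isomorphic fields $K,L$ with ramified places above $7$ that satisfy these conditions.*

For a set $S$ of places, let $\mathbb A_{K,S}$ be the space of adeles vanishing outside $S$. Put $\mathscr A_{K,S}=C_0(\mathbb A_{K,S})\rtimes K^*$, a quotient of $\mathscr A_K$.

**Corollary D.**

1. *Let $S$ contain an archimedean or unramified place, as every infinite $S$ does. If $\mathscr A_{K,S}$ is Morita equivalent to a quotient of $\mathscr A_L$, then $K\cong L$. In particular, each of $\mathscr A_K\sim\mathscr A_L$ and $\mathfrak A_K\sim\mathfrak A_L$ implies $K\cong L$.*
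2. *If $\mathfrak A_K$ and $\mathfrak A_L$ are KK-equivalent over the power set of primes, for some bijection between their primes, then $K\cong L$. No order condition is needed.*

At a complex place with $[K\overline K:K]=2$ we recover the field, but do not decide whether the place is determined.

The method is to show that the boundary map of (1) records the logarithm at $v$. Transcendence theory then takes over the role played by the other places in [BT1].

## 2. Logarithms of algebraic numbers

Put $X=\operatorname{Hom}(K,\overline{\mathbb Q})$.

**Lemma 2.1.** *Let $M/\mathbb Q$ be a finite Galois extension containing all $\sigma(K)$, let $p$ be a prime, and let $n\ge1$. There are $x_1,\dots,x_n\in K^*$ that are units above $p$, and primes $\mathfrak Q_{\sigma,j}$ of $M$, such that*
$$\operatorname{ord}_{\mathfrak Q_{\sigma,j}}\sigma'(x_i)=\delta_{\sigma\sigma'}\delta_{ij}\qquad(\sigma,\sigma'\in X).$$
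*In particular, the $\sigma(x_j)$ are multiplicatively independent, and every positive power of $x_1$ generates $K$.*

*Proof.* Choose distinct primes $q_1,\dots,q_n\neq p$ that split completely in $M$, and primes $\mathfrak q_j\mid q_j$ of $K$. Choose $x_j$ with valuation $1$ at $\mathfrak q_j$ and $0$ at all other primes above $pq_1\cdots q_n$. Let $\mathfrak Q_{\sigma,j}$ lie above $\sigma(\mathfrak q_j)$. By complete splitting, its preimages under the different $\sigma'\in X$ are distinct. ∎

We use two transcendence theorems. The first is a case of the six exponentials theorem [La, Ch. II].

**(SE)** *If $c\in\mathbb R$ and $2^c,3^c,5^c$ are algebraic, then $c\in\mathbb Q$.*

For the second, regard $\overline{\mathbb Q}$ as a subfield of $\mathbb C_p$. The $p$-adic logarithm is defined on all elements of absolute value $1$, and its kernel there is the group of roots of unity. Let $\mathcal L_p$ be the $\mathbb Q$-vector space $\{\log\alpha:\alpha\in\overline{\mathbb Q},\ |\alpha|_p=1\}$. The $p$-adic Waldschmidt–Masser theorem ([Wa]; see [Da, Theorem 1.6 and §5]) says:

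**(WM)** *If an $m\times n$ matrix $P$ over $\mathcal L_p$ has rank less than $mn/(m+n)$, there are subspaces $A\subseteq\mathbb Q^m$ and $B\subseteq\mathbb Q^n$ with $A^{\mathsf T}PB=0$ and $\frac{\dim A}m+\frac{\dim B}n>1$.*

Such $A$ and $B$ are necessarily nonzero.

For $v\mid p$, let $X_v\subseteq X$ be the set of embeddings inducing $v$. It has $d=[K_v:\mathbb Q_p]$ elements. The next lemma is a form of the local algebraicity theorem of Waldschmidt and Henniart [Wa, He].

**Lemma 2.2.** *Let $c\in\mathbb C_p^{X_v}$. If $\sum_{\sigma\in X_v}c_\sigma\log\sigma(x)\in\mathcal L_p$ for every $v$-unit $x\in K^*$, then $c\in\mathbb Q^{X_v}$.*

*Proof.* Take $n>d(d+1)$ and $x_j$ as in Lemma 2.1. The entries of the $d\times n$ matrix $P_0=(\log\sigma(x_j))$ are linearly independent over $\mathbb Q$. Hence
$$a^{\mathsf T}P_0b\ne0\quad\text{for all nonzero rational vectors }a,b. \tag{2}$$
Append the row $c^{\mathsf T}P_0$ to $P_0$. The resulting matrix has entries in $\mathcal L_p$ and rank at most $d<(d+1)n/(d+1+n)$. Let $A,B$ be given by (WM).

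By (2), $A\cap(\mathbb Q^d\times0)=0$, so $A$ is spanned by a vector $(r,-1)$ with $r\in\mathbb Q^d$. Thus $n':=\dim B>nd/(d+1)>d^2$, and $(c-r)^{\mathsf T}P_0B=0$.

Let $P_1$ be the $d\times n'$ matrix obtained by applying $P_0$ to a basis of $B$. It also satisfies (2). By (WM), its rank is at least $dn'/(d+n')>d-1$. Its rows are therefore independent, and $c=r$. ∎

## 3. The boundary map

We write $I=I_K^v$ and $E=E_K^v$. The action on $K_v^*$ is free and minimal, so $I$ is simple. It is essential in $E$, because $K_v^*$ is dense in $K_v$ and the canonical expectation $\mathbb E:E\to C_0(K_v)$ is faithful. So $I$ is the smallest nonzero ideal of $E$, and
$$E_K^v\sim E_L^w\ \Longrightarrow\ I_K^v\sim I_L^w.$$
All our algebras are separable, so Morita equivalence is the same as stable isomorphism.

Let $\mu\subset K^*$ be the group of roots of unity. Then $\Gamma=K^*/\mu$ is free abelian of countably infinite rank. Write $u_x$ for the canonical unitaries, and put $e=|\mu|^{-1}\sum_{\zeta\in\mu}u_\zeta$. Cutting (1) by $e$ gives the extension studied in [BT2]:
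$$0\to C_0(K_v^*/\mu)\rtimes\Gamma\to C_0(K_v/\mu)\rtimes\Gamma\to C^*(\Gamma)\to0. \tag{3}$$
Its ideal is a full corner of $I$. Its quotient is the summand of $C^*(K^*)$ supported on the identity component $\widehat\Gamma$ of $\widehat{K^*}$. Thus its boundary map is the restriction of the boundary map $\partial$ of (1) to $\mathrm K_*(C^*(\Gamma))$. We identify this ring with the exterior algebra $\Lambda\Gamma$ by $[u_x]\leftrightarrow x$.

### 3.1. Finite places

Let $v\mid p$ and $d=[K_v:\mathbb Q_p]$. Put $\Delta=\ker(\operatorname{ord}_v:\Gamma\to\mathbb Z)$, and let $\pi\in\Gamma$ be any element of valuation $1$. The group $\Delta$ is dense in $U=\mathcal O_v^*/\mu$. So the logarithm induces a surjective $\mathbb Q_p$-linear map
$$\ell:V:=\Delta\otimes\mathbb Q_p\to K_v.$$
Let $\ell_1,\dots,\ell_d$ be its coordinates in a basis of $K_v$. Let $\iota$ be the operator on $\Lambda V$ obtained by composing the contractions with $\ell_1,\dots,\ell_d$. Its kernel does not depend on the basis.

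For a torsion-free abelian group $A$ and a prime $q$, put
$$\operatorname{Div}_q(A)=\bigcap_{n}q^n(A\otimes\mathbb Z_q)\subseteq A\otimes\mathbb Q_q.$$
This subspace is preserved by group isomorphisms.

Part (a) of the next lemma follows computations in [KT] and [BT1].

**Lemma 3.1.**

*(a) $\mathrm K_*(I)$ is identified, compatibly with parity, with a graded group $\mathcal M$ satisfying $\Lambda\Delta\subseteq\mathcal M\subseteq\Lambda\Delta\otimes\mathbb Q$. For homogeneous $\xi\in\Lambda\Delta$, we have $\partial\xi=0$ and $\partial(\xi\wedge\pi)=\pm\xi$.*

*(b) $\operatorname{Div}_p(\mathcal M)=\ker\iota$, and $\operatorname{Div}_q(\mathcal M)=0$ for $q\ne p$.*

*Proof.* (a) Choose the basis of $K_v$ so that $\log U=\mathbb Z_p^d$. Write $U=U_{\rm tor}\times\mathbb Z_p^d$, with $\log$ the second projection. Put
$$t=|U_{\rm tor}|,\qquad \Delta_n=\Delta\cap(\{1\}\times p^n\mathbb Z_p^d),\qquad m_n=[\Delta:\Delta_n]=tp^{nd}.$$
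Since $\Gamma=\Delta\times\pi^{\mathbb Z}$ and $K_v^*/\mu=U\times\pi^{\mathbb Z}$, the ideal in (3) is $(C(U)\rtimes\Delta)\otimes\mathcal K$. Here $C(U)\rtimes\Delta$ is the inductive limit of the algebras
$$B_n=C(\Delta/\Delta_n)\rtimes\Delta\cong M_{m_n}(C^*(\Delta_n)).$$

The corner embedding $C^*(\Delta_n)\to B_n$ is an isomorphism on K-theory. The composite $C^*(\Delta_n)\subseteq C^*(\Delta)\subseteq B_n$ is an orthogonal sum of $m_n$ unitary conjugates of that embedding. Hence $C^*(\Delta)\subseteq B_n$ is a rational isomorphism on K-theory, and it identifies $\mathrm K_*(B_n)$ with $m_n^{-1}\Lambda\Delta_n$. These identifications are compatible as $n$ varies, so
$$\mathcal M=\bigcup_n m_n^{-1}\Lambda\Delta_n.$$

The valuation $K_v/\mu\to\mathbb Z\cup\{\infty\}$ is proper and equivariant. It gives a morphism to (3) from the tensor product of $C^*(\Delta)$ with the dilated Toeplitz extension
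$$0\to\mathcal K\to C_0(\mathbb Z\cup\{\infty\})\rtimes\mathbb Z\to C^*(\mathbb Z)\to0.$$
This morphism is the identity on quotients. On ideals it is induced by $C^*(\Delta)\subseteq C(U)\rtimes\Delta$. The Toeplitz boundary map kills $[1]$ and sends the generating unitary to $\pm1$. Naturality gives the formulas for $\partial$.

(b) If $q\ne p$, then $\mathcal M\otimes\mathbb Z_q$ lies in the free $\mathbb Z_q$-module $t^{-1}\Lambda\Delta\otimes\mathbb Z_q$. So $\operatorname{Div}_q(\mathcal M)=0$.

For $q=p$, split the surjection $\ell:\Delta\otimes\mathbb Z_p\to\mathbb Z_p^d$ to write $\Delta\otimes\mathbb Z_p=N\oplus R$. Here the kernel $N$ is free and $R\cong\mathbb Z_p^d$. Then
$$t(N\oplus p^nR)\subseteq\Delta_n\otimes\mathbb Z_p\subseteq N\oplus p^nR.$$
So the degree $k$ part of $\mathcal M\otimes\mathbb Z_p$ lies between two nonzero scalar multiples of
$$\bigcup_n\ \bigoplus_{j=0}^d p^{n(j-d)}\,\Lambda^{k-j}N\otimes\Lambda^jR.$$
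The summands with $j<d$ become $\mathbb Q_p$-vector spaces, and together they form $\ker\iota\cap\Lambda^kV$. The summand with $j=d$ is a free $\mathbb Z_p$-module. ∎

### 3.2. Archimedean places

Embed $K$ in $\mathbb C$ by $v$, and let $|\cdot|$ be the usual absolute value. We use two facts from [BT2, proof of Proposition 5.3 and Theorem 5.4].

- $\mathrm K_*(I)\cong \mathrm K_*(C_0(K_v^*/\mu)\otimes C^*(\Gamma))$. In particular, it is free abelian.
- If $v$ is real, the boundary map of (3) is bijective. In particular, $\partial$ is surjective.

Let $m$ be the Haar measure on $K_v^*$ whose image under $|\cdot|$ is $dr/r$. Since the action is free, densely defined lower semicontinuous traces on $I$ correspond to $K^*$-invariant Radon measures. Since $K^*$ is dense in $K_v^*$, the trace $\tau=m\circ\mathbb E$ is the only one up to scaling. It induces $\tau_*:\mathrm K_0(I)\to\mathbb R$.

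The next lemma is a winding number formula of the kind found in [Co].

**Lemma 3.2.** $\tau_*\partial\big(\mathrm K_1(C^*(K^*))\big)=|\mu|^{-1}\log|K^*|$.

*Proof.* Every class is represented by a unitary $u\in M_n(C^*(K^*))$ that is a smooth function on the dual of a finitely generated subgroup containing $\mu$. Write $y=u-1=\sum_x y_xu_x$, with rapidly decreasing $y_x\in M_n(\mathbb C)$. Let $h\in C_c(K_v)$ be a nonincreasing function of $|t|$, equal to $1$ near $0$. Then $a=1+hy$ and $b=1+y^*h$ lift $u$ and $u^{-1}$.

Let $\mathfrak m\subseteq M_n(I)$ be the ideal of $\tau$-integrable elements. It contains $h-h^2$. It also contains $[h,y]$ and $[h,y^*]$, since
$$\int|h(t)-h(xt)|\,dm(t)=\big|\log|x|\big|.$$
As $y+y^*+yy^*=y+y^*+y^*y=0$, both $ab-1$ and $ba-1$ lie in $\mathfrak m$. The standard parametrix formula for the index therefore gives
$$\begin{aligned}\tau_*\partial[u]&=\tau(ab-ba)=\tau(hyy^*h-y^*h^2y)\\&=\sum_x\operatorname{tr}(y_x^*y_x)\int\big(h(t)^2-h(xt)^2\big)\,dm(t)=\sum_x\operatorname{tr}(y_x^*y_x)\log|x|.\end{aligned}$$

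Let $\delta$ be the derivation with $\delta u_x=\log|x|\,u_x$. For normalised Haar measure on $\widehat{K^*}$, the last sum equals
$$\int\operatorname{tr}(u^{-1}\delta u)=\int(\det u)^{-1}\delta(\det u).$$
On each of the $|\mu|$ components of $\widehat{K^*}$, we can write $\det u=u_x\exp(if)$ with $x\in K^*$ and $f$ smooth and real. That component contributes $|\mu|^{-1}\log|x|$. This proves one inclusion. The unitaries $eu_x+1-e$ give the other. ∎

## 4. Proof of Theorem A

From now on, primed symbols denote the objects attached to $(L,w)$. An isomorphism $(K,v)\cong(L,w)$ clearly induces $I_K^v\cong I_L^w$, so we prove the converse statements.

**The case $K_v=\mathbb Q_p$.** Let $\phi:\mathrm K_1(I_K^v)\to \mathrm K_1(I_L^w)$ be an isomorphism. By Lemma 3.1, $\operatorname{Div}_p(\mathrm K_1(I_K^v))$ contains $\ker\ell\neq0$. Since $\operatorname{Div}_p$ vanishes at archimedean places and at finite places not above $p$, we have $w\mid p$.

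Let $(e_i)$ be a basis of $\Delta$, and let $\iota_i$ be contraction with the $i$-th coordinate functional. Then
$$\iota\xi=\sum_i\ell(e_i)\,\iota_i\xi\qquad(\xi\in\Lambda\Delta\otimes\mathbb Q). \tag{4}$$
The numbers $\ell(e_i)\in\mathbb Q_p$ are linearly independent over $\mathbb Q$, because $\log$ is injective on $\Delta$. So $\iota\xi=0$ forces all $\iota_i\xi=0$, that is, $\xi$ has degree $0$.

Consequently $\mathrm K_1(I_K^v)$ meets its own $\operatorname{Div}_p$ only in $0$, and the same holds for $\mathrm K_1(I_L^w)$. If $[L_w:\mathbb Q_p]\ge2$, then $\iota'$ would kill $\Delta'\subseteq \mathrm K_1(I_L^w)$. Hence $L_w=\mathbb Q_p$. Regard both fields as subfields of $\mathbb Q_p$.

Extend $\phi$ linearly over $\mathbb Q_p$. Since it preserves $\operatorname{Div}_p$, the restriction of $\iota'\phi$ to $V$ kills $\ker\ell$. So there is $\eta\in\Lambda V'$ with
$$\iota'\phi(x)=\ell(x)\,\eta\qquad(x\in\Delta).$$
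We have $\eta\ne0$, because $\iota'$ is injective on $\mathrm K_1(I_L^w)$. Let $c$ be a nonzero coordinate of $\eta$ in the monomial basis associated with a basis of $\Delta'$. By (4) for $L$, every coordinate of $\iota'\phi(x)$ lies in $\mathbb Q\,\ell'(\Delta')$. Therefore
$$c\,\ell(\Delta)\subseteq\mathbb Q\,\ell'(\Delta')\subseteq\mathcal L_p.$$
Lemma 2.2 gives $c\in\mathbb Q$. Thus every $v$-unit of $K$ has a positive power in $L$, and Lemma 2.1 gives $K\subseteq L$. By symmetry, $K=L$ inside $\mathbb Q_p$.

**The case $K_v=\mathbb R$.** Suppose $I_K^v\sim I_L^w$. The K-groups are free, so $w$ is archimedean by Lemma 3.1(b). Since $\partial$ is surjective, Lemma 3.2 gives
$$\tau_*\mathrm K_0(I_K^v)=\tfrac12\log|K^*|.$$

Suppose $w$ is complex, and put $\Omega=\{\lambda\in\mathbb C:\exp\lambda\in L^*\}$. Then $I_L^w\sim C_0(\mathbb C)\rtimes\Omega$, because $2\pi i\mathbb Z$ acts freely and properly on $\mathbb C$.

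Each lattice $\Omega_0\subseteq\Omega$ in $\mathbb C$ gives a projection whose Lebesgue trace is the covolume of $\Omega_0$. Namely, take $\sum_{\lambda\in\Omega_0}fu_\lambda f$, where $f\in C_c(\mathbb C)$ is nonnegative and the $\Omega_0$-translates of $f^2$ sum to $1$.

Apply this to $\mathbb Z\log q+\mathbb Z\lambda$, for $q=2,3,5$ and nonreal $\lambda\in\Omega$. By uniqueness of the trace, there is $c>0$, independent of $q$ and $\lambda$, such that
$$c\,|\operatorname{Im}\lambda|\log q\in\log|K^*|.$$
By (SE), $c\operatorname{Im}\Omega\subseteq\mathbb Q$. Since $2\pi i\in\Omega$, it follows that $y/\bar y$ is a root of unity for every $y\in L^*$. This contradicts Lemma 2.1.

So $w$ is real, and $c\log|K^*|=\log|L^*|$ for some $c>0$. By (SE), $c\in\mathbb Q$. Every element of either field then has a positive power in the other. By Lemma 2.1, $K=L$ inside $\mathbb R$. ∎

## 5. Proof of Theorem C

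The implications 3 ⇒ 2 ⇒ 1 are clear.

**4 ⇒ 3.** The two modules are the character modules of the $F$-tori $\operatorname{Res}_{K/F}\mathbb G_m$ and $\operatorname{Res}_{L/F}\mathbb G_m$, so these tori are isomorphic. We have $K\otimes_FF_{v_0}=K_v$ and $L\otimes_FF_{v_0}=L_w$. Taking points gives a topological group isomorphism $K_v^*\to L_w^*$ that carries $K^*$ onto $L^*$.

It preserves the maximal compact subgroups, and hence the normalised valuations up to sign. Compose with inversion if the sign is negative. The map then extends to a homeomorphism $K_v\to L_w$, which is the required conjugacy.

**1 ⇒ 4.** Comparing $\operatorname{Div}_p$ for the two ideals shows that $w$ lies above the same prime $p$ as $v$.

*Step 1: recovering the logarithm.* An isomorphism $E_K^v\otimes\mathcal K\to E_L^w\otimes\mathcal K$ preserves the smallest nonzero ideals. So it induces an isomorphism
$$\alpha:C(\widehat{K^*},\mathcal K)\to C(\widehat{L^*},\mathcal K).$$
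After composing with an automorphism from the dual action, we may assume that it matches the identity components of the spectra. On these components,
$$\alpha(f\otimes e_{11})=(f\circ\theta)P,$$
where $\theta:\widehat{\Gamma'}\to\widehat\Gamma$ is a homeomorphism and $P$ is a projection of rank one at each point.

Every continuous map $\widehat\Gamma\to\mathbb T$ is homotopic to a unique character. So $\theta$ induces $\Lambda\gamma$ on K-theory, for an isomorphism $\gamma:\Gamma\to\Gamma'$. The map induced by $\alpha$ is therefore
$$\Phi(\xi)=[P]\wedge(\Lambda\gamma)(\xi),\qquad [P]\in1+\Lambda^{\ge2}\Gamma'.$$
For homogeneous $\xi$, the lowest term of $\Phi(\xi)$ is $(\Lambda\gamma)(\xi)$, and the analogous statement holds for $\Phi^{-1}$. Hence, whenever $\Phi$ carries one graded subgroup onto another, so does $\Lambda\gamma$. The same holds after tensoring with $\mathbb Q_p$.

By naturality of $\partial$ and Lemma 3.1, this applies to
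$$\ker\partial\cap\Lambda\Gamma=\Lambda\Delta.$$
It also applies to the preimage of $\operatorname{Div}_p(\mathcal M)$ in $\Lambda\Gamma\otimes\mathbb Q_p$, which is
$$\Lambda V\oplus(\ker\iota)\wedge\pi.$$
The first gives $\gamma\Delta=\Delta'$, so we may take $\pi'=\gamma(\pi)^{\pm1}$. The second then gives $(\Lambda\gamma)(\ker\iota)=\ker\iota'$.

Now $d$ is the least $k$ with $\Lambda^kV\not\subseteq\ker\iota$, and
$$\ker\ell=\{x\in V:x\wedge\Lambda^{d-1}V\subseteq\ker\iota\}.$$
So $d=d'$ and $\gamma(\ker\ell)=\ker\ell'$. Thus there is a $\mathbb Q_p$-linear isomorphism $\lambda:K_v\to L_w$ with $\log\gamma(x)=\lambda(\log x)$ for all $x\in\Delta$.

*Step 2: $\gamma$ is algebraic on $\Delta$.* Let $Y=\operatorname{Hom}(L,\overline{\mathbb Q})$, let $Y_w\subseteq Y$ be the embeddings inducing $w$, and put $G=\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$. The set $X_v$ is a $\mathbb C_p$-basis of $\operatorname{Hom}_{\mathbb Q_p}(K_v,\mathbb C_p)$. So for $\nu\in Y_w$ there are $a_{\nu\sigma}\in\mathbb C_p$ with
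$$\log\nu(\gamma x)=\sum_{\sigma\in X_v}a_{\nu\sigma}\log\sigma(x)\qquad(x\in\Delta).$$
By Lemma 2.2, the $a_{\nu\sigma}$ are rational. Put $a_{\nu\sigma}=0$ for $\nu\in Y_w$ and $\sigma\notin X_v$. In the uniquely divisible group $\overline{\mathbb Q}^*/\text{torsion}$ we obtain
$$\nu(\gamma x)=\prod_{\sigma\in X}\sigma(x)^{a_{\nu\sigma}}\qquad(x\in\Delta). \tag{5}$$

Since $G$ is transitive on $Y$, applying elements of $G$ gives a formula (5) for every $\nu\in Y$. The exponents are unique by Lemma 2.1, so $a_{g\nu,g\sigma}=a_{\nu\sigma}$.

Apply Lemma 2.1 with $M$ also containing the conjugates of $L$. Taking valuations in (5) gives
$$a_{\nu\sigma}=\operatorname{ord}_{\mathfrak Q_{\sigma,1}}\nu(\gamma x_1)\in\mathbb Z.$$
The same argument for $\gamma^{-1}$ gives an integer matrix, which is inverse to $(a_{\nu\sigma})$ by uniqueness of exponents. So $(a_{\nu\sigma})$ defines a $G$-isomorphism $\mathbb Z[Y]\cong\mathbb Z[X]$.

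*Step 3: the common subfield.* Form the bipartite graph on $X\sqcup Y$ in which $\sigma$ and $\nu$ are joined when $a_{\nu\sigma}\ne0$. Since $G$ is transitive on both sides and $|X|=|Y|$, the graph is regular. Every edge from $Y_w$ ends in $X_v$, and $|X_v|=|Y_w|$. Counting edges shows that $X_v\sqcup Y_w$ is a union of components.

Let $X_0\sqcup Y_0$ be one of these components, $G_0\le G$ its stabiliser, and $F$ the fixed field of $G_0$. Any element of $G$ that maps some vertex of the component into the component lies in $G_0$. So $G_0$ is transitive on $X_0$ and on $Y_0$, and contains the stabilisers of their points.

Identify $K$ and $L$ with their images under chosen points of $X_0$ and $Y_0$. Then
$$F\subseteq K\cap L,\qquad X_0=\operatorname{Hom}_F(K,\overline{\mathbb Q}),\qquad Y_0=\operatorname{Hom}_F(L,\overline{\mathbb Q}).$$
Let $v_0$ be the place given by $F\subset\mathbb C_p$. Since $X_0\subseteq X_v$ and $Y_0\subseteq Y_w$, the only places above $v_0$ are $v$ and $w$. The matrix $(a_{\nu\sigma})$ is block diagonal with respect to the components. Its block on $Y_0\times X_0$ is the required $G_0$-isomorphism.

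**A non-rigid example.** Scott [Sc] (see also [Su, §3]) showed that $G=\mathrm{PSL}_2(\mathbb F_{29})$ has non-conjugate subgroups $H,H'\cong A_5$ with $\mathbb Z[G/H]\cong\mathbb Z[G/H']$. Prasad [Pr] used this to construct distinct number fields with isomorphic multiplicative tori. We need, in addition, a place that does not split.

Both subgroups have index $203=29\cdot7$. A Borel subgroup of $G$ contains a copy $D$ of the unique nonabelian group of order $203$. Since $\gcd(203,60)=1$, $D$ acts regularly on $G/H$ and on $G/H'$. Embed $G$ in $S_{203}$ by its action on $G/H$.

The order of $7$ modulo $29$ is $7$. So $k=\mathbb Q_7(\zeta_{29},7^{1/29})$ is Galois over $\mathbb Q_7$, with group isomorphic to $D$. Choose $f\in\mathbb Q[t]$ of degree $203$ with Galois group $S_{203}$ and with $\mathbb Q_7[t]/(f)\cong k$. This is possible by Krasner's lemma and weak approximation: at three other primes, prescribe factorisations that force a $203$-cycle, a $202$-cycle and a transposition.

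Let $M$ be the splitting field of $f$. Its decomposition groups above $7$ are regular subgroups of $S_{203}$ isomorphic to $D$, and all such subgroups are conjugate. So some place of $M$ above $7$ has decomposition group exactly $D$. Let $v_0,v,w$ be its restrictions to $F=M^G$, $K=M^H$ and $L=M^{H'}$.

Since $D$ is transitive on $G/H$ and $G/H'$, condition 4 holds. But $H$ fixes a point of $G/H$ and $H'$ does not. So they are not conjugate in $S_{203}$, and $K\not\cong L$. ∎

## 6. Unramified places

The following proposition rules out such examples at unramified places. Its proof uses the power-map congruences of Schur and Wielandt [Wi, Ch. IV].

**Proposition 6.1.** *Let a group $G$ act on finite sets $X$ and $Y$, with $\mathbb Z[X]\cong\mathbb Z[Y]$ as $G$-modules. If some element of $G$ acts on $X$ as a single cycle, then $X\cong Y$ as $G$-sets.*

*Proof.* The element also acts on $Y$ as a single cycle, because its number of cycles is the rank of its fixed submodule. Choosing base points identifies $X$ and $Y$ with a cyclic group $C$, on which the element acts by translation by a generator. Let $H$ be the stabiliser of the base point of $X$.

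The $G$-maps $\mathbb Z[X]\to\mathbb Z[X]$ and $\mathbb Z[X]\to\mathbb Z[Y]$ are multiplications by elements of the commutative ring $\mathbb Z[C]$. These elements form additive groups $\mathcal H_0$ and $\mathcal H_1$. They consist of the elements whose coefficients are constant on the $H$-orbits in $X$ and in $Y$, respectively. Call these orbits *0-orbits* and *1-orbits*.

Identify each subset of $C$ with the sum of its elements. If $f\in\mathcal H_i$, then the support of $f$ lies in $\mathcal H_i$, and so does its support modulo any prime. Intersections of sets in $\mathcal H_i$ lie in $\mathcal H_i$.

It suffices to find a 1-orbit with one element, for then $H$ fixes a point of $Y$. Suppose there is none.

*Step 1: normalisation.* Let $u\in\mathcal H_1$ be a unit of $\mathbb Z[C]$ with augmentation $1$. Then $\mathcal H_1=u\mathcal H_0$. Let $*$ be the involution induced by $g\mapsto g^{-1}$.

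The element $y=u/u^*$ satisfies $yy^*=1$. So the squares of its coefficients sum to $1$, and $y\in C$. The map $\kappa(\sum a_gg)=\prod g^{a_g}$ is multiplicative on elements of augmentation $1$, so $y=\kappa(y)=\kappa(u)^2$. By moving the base point of $Y$, we may replace $u$ by $\kappa(u)^{-1}u$. Then $u=u^*$.

The transpose of multiplication by $u$ is a $G$-map $\mathbb Z[Y]\to\mathbb Z[X]$, given by multiplication by $u^*$. Hence $u^2\in\mathcal H_0$, and
$$\mathcal H_i\mathcal H_j\subseteq\mathcal H_{i+j}\qquad(i,j\in\mathbb Z/2).$$
We remain free to replace $(u,\mathcal H_1)$ by $(zu,z\mathcal H_1)$ for any $z\in C$ with $z^2=1$.

*Step 2: for each odd prime $l$ dividing $|C|$, some subgroup of $C$ of order prime to $l$ lies in $\mathcal H_1$.* Let $q$ be the largest power of $l$ dividing $|C|$, and write $u=\sum a_gg$. Then
$$u^q\equiv\sum a_gg^q\pmod l.$$
So the support $S$ of $u^q$ modulo $l$ consists of elements of order prime to $l$. Also $S=S^{-1}\in\mathcal H_1$. Let $f\in\mathcal H_1$ be the restriction of $u^q$ to $S$. It satisfies $f=f^*$ and is invertible modulo $l$.

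Let $B$ be the subgroup generated by $SS$, and let $s\in S$. Large even powers of $S$ have support $B$, and large odd powers have support $sB$. Thus
$$B\in\mathcal H_0,\qquad S\subseteq sB\in\mathcal H_1,\qquad s^2\in B.$$

Suppose $|B|$ is odd. Multiplying by $z=s^{|B|}$, we may assume $sB=B$. Multiplication by $f$ injects $\mathcal H_0\cap\mathbb Z[B]$ into $\mathcal H_1\cap\mathbb Z[B]$. So $B$ contains at least as many 1-orbits as 0-orbits. Now choose $k\ge1$ with $2^k\equiv1\pmod{|B|}$. Every 1-orbit $R\subseteq B$ satisfies $R\equiv R^{2^k}\pmod2$, where $R^{2^k}\in\mathcal H_0$. So $R$ is a union of 0-orbits. The two partitions of $B$ therefore coincide, and $\{1\}$ is a 1-orbit. This is a contradiction.

So $|B|$ is even. Suppose $s\notin B$. Then $B\cup sB$ is a cyclic group of order divisible by $4$. Take a character $\psi:C\to\overline{\mathbb F}_l^{\,*}$ whose restriction to this group has order $4$. Then $\psi(g^{-1})=-\psi(g)$ for $g\in sB$. Hence $\psi(f)=\psi(f^*)=-\psi(f)$, which contradicts the invertibility of $f$ modulo $l$. So $B=sB\in\mathcal H_1$.

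*Step 3: the prime $2$.* Intersecting $C\in\mathcal H_1$ with the subgroups from Step 2, we find a 2-subgroup in $\mathcal H_1$. Let $P$ be the smallest one. It is nontrivial, so it contains the involution $z$ of $C$.

Since $u=u^*$ has augmentation $1$, the sum $a_1+a_z$ is odd. So the 1-orbits $T\ni1$ and $T'\ni z$ are distinct. Both lie in $P$ and neither is a singleton, so $|P|\ge4$.

For any odd prime $l$, the set $\{g^l:g\in T\}$ is the support of $T^l$ modulo $l$. It lies in $\mathcal H_1$, contains $1$, and has $|T|$ elements. So it equals $T$. Hence $T$ is stable under $\operatorname{Aut}(P)$, and the same argument applies to $T'$.

One of $T,T'$ therefore contains no generator of $P$. Multiplication by $z$ preserves the set of generators of $P$, and every nontrivial 2-subgroup. So we may assume that $T$ contains no generator. Then $\langle T\rangle$ is a proper subgroup of $P$. It is the support of a large odd power of $T$, so it lies in $\mathcal H_1$. This contradicts the minimality of $P$. ∎

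**Proof of Theorem B(1).** The real case follows from Theorem A.

Let $v$ be finite and unramified, and take $F,v_0$ from Theorem C. Then $K_v/F_{v_0}$ is unramified of degree $[K:F]$. So a Frobenius element at $v_0$ acts on $\operatorname{Hom}_F(K,\overline{\mathbb Q})$ as a single cycle. By Proposition 6.1 and Galois theory, $K$ and $L$ are isomorphic over $F$. The isomorphism carries $v$ to $w$, since these are the only places above $v_0$. ∎

## 7. Complex places

A *cut* in a graph is the set of edges leaving a set of vertices. A *star* is the set of edges at one vertex. We need a classical fact on edge-connectivity, due to Mader and Tindell, and include the proof.

**Lemma 7.1.** *In a finite connected simple edge-transitive $k$-regular graph, every nonempty cut has at least $k$ edges. If $k\ne2$, every cut with exactly $k$ edges is a star.*

*Proof.* Let $b(A)$ be the number of edges leaving $A$, and let $\beta\le k$ be its least positive value. Call $A$ *tight* if $b(A)=\beta$ and $A$ contains at most half the vertices.

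Suppose every image of a tight set $A$ under an automorphism equals $A$ or is disjoint from it. Some edge leaves $A$, so by edge-transitivity no edge lies inside $A$. Then $\beta=k|A|$, which gives $|A|=1$ and $\beta=k$.

Otherwise some image $B\neq A$ meets $A$. The union $A\cup B$ omits a vertex, and
$$b(A\cap B)+b(A\cup B)\le2\beta,\qquad b(A\setminus B)+b(B\setminus A)\le2\beta.$$
So $A$ is the disjoint union of the tight sets $A\cap B$ and $A\setminus B$.

A smallest tight set falls under the first case, so $\beta=k$. If there are tight sets with more than one element, a smallest such $A$ falls under the second case, and so $|A|=2$. Then $k=b(A)\ge2k-2$. Also $k\ne1$, since the graph is connected with at least four vertices. Hence $k=2$. ∎

**Proposition 7.2.** *Let $K,L\subset\mathbb C$ be nonreal number fields with $|K^*|^c=|L^*|$ for a rational $c>0$. Then $K\cong L$. If $[K\overline K:K]\ne2$, then $L=K$ or $L=\overline K$.*

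*Proof.* Let $M\subset\mathbb C$ be a finite Galois extension of $\mathbb Q$ containing both fields. Let $G$ be its Galois group, $H$ and $H'$ the subgroups fixing $K$ and $L$, and $\rho\notin H\cup H'$ complex conjugation. Fix a prime $\mathfrak Q$ of $M$ above a completely split rational prime.

As $x$ ranges over $K^*$, the function $g\mapsto\operatorname{ord}_{\mathfrak Q}(gx)$ ranges over all functions $G/H\to\mathbb Z$. So the functions $g\mapsto\operatorname{ord}_{\mathfrak Q}g(x\bar x)$ form the lattice
$$\mathcal N_H=\{g\mapsto f(gH)+f(g\rho H)\ :\ f:G/H\to\mathbb Z\}\subseteq\mathbb Z^G.$$
The hypothesis gives $c\,\mathcal N_H=\mathcal N_{H'}$. The lattice $\mathcal N_H$ contains the indicator function of $Z_H:=H\cup H\rho$, and likewise for $H'$. So $c$ and $c^{-1}$ are integers, and $c=1$.

Consider the graph on $G/H$ with edges $\epsilon(g)=\{gH,g\rho H\}$ for $g\in G$. The group $G$ is transitive on its oriented edges, and its valency is
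$$k=[H:H\cap\rho H\rho]=[K\overline K:K].$$
The map $\epsilon$ is equivariant, so its fibres have equal size. The preimage of the star at $gH$ is $gZ_H$.

The stabiliser of $Z_H$ under left multiplication lies between $H$ and $Z_H$. So it equals $H$ unless $Z_H$ is a group, which happens exactly when $k=1$.

The indicator function of $Z_{H'}$ lies in $\mathcal N_H$. Therefore $Z_{H'}=\epsilon^{-1}(\mathcal C)$ for a nonempty edge set $\mathcal C$ whose indicator function has the form
$$\{a,b\}\mapsto f(a)+f(b),\qquad f:G/H\to\mathbb Z. \tag{6}$$
Thus $\mathcal C$ is the cut determined by the vertices where $f$ is odd. Lemma 7.1, applied to the components, gives $|\mathcal C|\ge k$, that is, $|Z_{H'}|\ge|Z_H|$. By symmetry, equality holds. So $|H|=|H'|$, and $\mathcal C$ consists of $k$ edges in one component.

*The case $k\ne2$.* Here $\mathcal C$ is a star containing $\epsilon(1)$. So $Z_{H'}$ is either $Z_H$ or $\rho Z_H=Z_{\rho H\rho}$. Replacing $K$ by $\overline K$ if necessary, we may assume $Z_{H'}=Z_H$.

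If $k\ge3$, then $H'$ lies in the stabiliser $H$ of this set, so $K=L$.

If $k=1$, then $K$ and $L$ are quadratic extensions of $F=M^{Z_H}$, and the hypothesis says $N_{K/F}K^*=N_{L/F}L^*$. An unramified prime of $F$ splits in a quadratic extension exactly when some norm has odd valuation there. By Chebotarev's theorem, $K=L$.

*The case $k=2$.* Then $[L\overline L:L]=2$ too, by the previous case with $K$ and $L$ interchanged. So the stabiliser of $\mathcal C$ in $G$ is $H'$.

The component containing $\mathcal C$ is a cycle. Label its vertices by $\mathbb Z/n$, and write $\mathcal C=\{\{i,i+1\},\{j,j+1\}\}$. If $n$ is even, the alternating sum of (6) around the cycle vanishes, so $i+j$ is odd. Hence, for either parity of $n$, the reflection $t\mapsto i+j+1-t$ fixes a vertex.

This reflection preserves $\mathcal C$. Each element of $G$ fixing that vertex acts on the cycle either trivially or by this reflection. So a conjugate of $H$ lies in $H'$. As the orders agree, $K\cong L$. ∎

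**Proof of Theorem B(2).** We have $I_K^v\sim I_L^w$. The place $w$ is not finite, because the K-groups are free. It is not real, by Theorem A. So it is complex.

A stable isomorphism of $E_K^v$ and $E_L^w$ respects the boundary maps and scales the trace on the ideal. By Lemma 3.2, $c\log|K^*|=\log|L^*|$ for some $c>0$. By (SE), $c$ is rational. Now apply Proposition 7.2. ∎

## 8. Proof of Corollary D

(1) Let $v\in S$ be archimedean or unramified. Since $E_K^v$ is a quotient of $\mathscr A_{K,S}$, we have $E_K^v\sim\mathscr A_L/J$ for some ideal $J$. The zero ideal of $E_K^v$ is primitive and not maximal, because $I_K^v$ is a proper simple essential ideal. So $J$ is primitive and not maximal.

By [BT2, Propositions 3.1 and 3.13], the non-maximal primitive ideals of $\mathscr A_L$ are induced from free orbits with closure $\mathbb A_{L,T}$, for nonempty sets of places $T$. Thus $\mathscr A_L/J=\mathscr A_{L,T}$ for such a $T$.

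Let $w\in T$. If $T\ne\{w\}$, then $E_L^w$ is a proper quotient of $\mathscr A_{L,T}$. It is then Morita equivalent to a proper quotient of $E_K^v$, which is commutative. This is impossible, since $E_L^w$ has a non-maximal primitive ideal. So $E_K^v\sim E_L^w$, and Theorem B gives $K\cong L$.

(2) Let $\theta$ be the bijection between the primes. A KK-equivalence over the power set induces isomorphisms between the K-groups of the subquotients attached to each locally closed subset [KT, §2.3]. The subquotient at the point $\{v\}^c$ is $I_K^v$ [BT2, Proposition 4.5 and Remark 4.6]. Hence $\mathrm K_1(I_K^v)\cong \mathrm K_1(I_L^{\theta(v)})$ for every finite $v$. Choose $v$ above a rational prime that splits completely in $K$, and apply Theorem A. ∎

## References

- [BT1] C. Bruce and T. Takeishi, *Constructing number field isomorphisms from \*-isomorphisms of certain crossed product C\*-algebras*, Comm. Math. Phys. (2024); arXiv:2203.08690.
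- [BT2] C. Bruce and T. Takeishi, *On the C\*-algebra associated with the full adele ring of a number field*, arXiv:2209.10857.
- [Co] A. Connes, *An analogue of the Thom isomorphism for crossed products of a C\*-algebra by an action of $\mathbb R$*, Adv. Math. 39 (1981), 31–55.
- [Da] S. Dasgupta, *Ranks of matrices of logarithms of algebraic numbers I: the theorems of Baker and Waldschmidt–Masser*, arXiv:2303.02037.
- [He] G. Henniart, *Représentations $\ell$-adiques abéliennes*, Séminaire de Théorie des Nombres, Paris 1980–81, Birkhäuser, 1982.
- [KT] Y. Kubota and T. Takeishi, *Reconstructing the Bost–Connes semigroup actions from K-theory*, Adv. Math. (2020); arXiv:1709.03281.
- [La] S. Lang, *Introduction to Transcendental Numbers*, Addison-Wesley, 1966.
- [Pr] D. Prasad, *A refined notion of arithmetically equivalent number fields, and curves with isomorphic Jacobians*, Adv. Math. 312 (2017), 198–208.
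- [Sc] L. Scott, *Integral equivalence of permutation representations*, in Group Theory (Granville, OH, 1992), World Scientific, 1993, 262–274.
- [Su] A. V. Sutherland, *Stronger arithmetic equivalence*, Discrete Analysis 2021:23.
- [Wa] M. Waldschmidt, *Transcendance et exponentielles en plusieurs variables*, Invent. Math. 63 (1981), 97–127.
- [Wi] H. Wielandt, *Finite Permutation Groups*, Academic Press, 1964.
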